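# Kolmogorov's Laws Proved for a Lattice Vortex Tube Model with Self-Consistent Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice vortex tube model of Taguchi and Takayasu is coupled to Langevin reservoirs. Except at the smallest wave number, the reservoirs exchange no energy on average, so vortex transport carries the whole cascade. Their friction is the eddy turnover rate times a factor that need only grow like a power of the logarithm of the lattice size. We prove that steady states exist and that all of them obey Kolmogorov's two-thirds law, with matching upper and lower bounds down to a dissipation length that we determine. They also obey the four-fifths law, and their velocity distribution is asymptotically Gaussian. No spectrum is prescribed and no closure is assumed.

*keywords:* fluid turbulence, vortex tube, lattice model, Kolmogorov spectrum, self-consistent reservoir.

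## I. Introduction

Kolmogorov's $k^{-5/3}$ spectrum is the best known property of developed turbulence, yet it has not been derived from the equations of motion. It is therefore natural to look for a model that keeps vortex transport intact and in which the spectrum can be derived.

Taguchi and Takayasu [1] introduced a lattice model of vortex tubes and simulated it on $24^3$ sites. For two of four viscosities they saw a short $k^{-5/3}$ range. They also found a nearly Gaussian velocity and skewed, exponential-like velocity derivatives. Other lattice formulations have appeared since, such as Sullivan's [2].

The mathematical results are surveyed in [3].

- For the Navier–Stokes equation there are upper bounds on the spectrum [4], and the four-fifths law is known under additional hypotheses [5].
- Anomalous dissipation has been obtained for solutions with specially constructed forces [6].
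- Kolmogorov scaling is proved for the dyadic model [7], which replaces the nonlinearity by a chain of scalars.
- Recent theorems on passive scalars use a random velocity whose exponent is prescribed [8].
- Kinetic equations have been derived for weakly nonlinear dispersive waves with noise [9].

We know of no published proof of a two-sided two-thirds law for all steady states of a three-dimensional system in which the full advective nonlinearity carries the energy flux. Here we give one for the model of [1] with reservoirs added.

Section II introduces the lattice fields and Sec. III their dynamics. Section IV states the theorem and derives it from two propositions. Section V summarizes the result and its limits. The propositions are proved in the Appendices.

## II. The fluid on the lattice

### A. Concept

What is hard to control in turbulence is the loss of phase memory. We supply this loss from outside, but we supply no energy transfer.

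The device is the self-consistent reservoir, introduced for heat conduction in [10] and analysed in [11]. Each degree of freedom is attached to a bath whose temperature is adjusted until no heat flows into it. We attach the baths to Fourier modes.

Langevin damping at the turnover rate is familiar from closure theory [12,13]. There it replaces the nonlinear term, whereas here that term is kept in full.

### B. Lattice fields

The box is $(\mathbb R/2\pi\mathbb Z)^3$ with normalized volume. It has $L^3$ sites, with $L$ odd. Put $h=2\pi/L$ and $\ell=\log L$. Let $\delta_a$ and $\mu_a$ be the centred difference quotient and the two-point average over a distance $h$ in direction $a$.

As in [1], the component $v_a$ lives on the $a$-bonds. The velocity has zero mean and satisfies $\sum_a\delta_av_a=0$. The vorticity $\omega=\delta\times v$ lives on the dual bonds and forms tubes without ends.

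Fourier coefficients are taken at the actual bond positions, for $k\neq0$ in the zone $|k_a|<L/2$. The symbol of $\delta_a$ is $i\kappa_a$, with $\kappa_a=(2/h)\sin(hk_a/2)$. Hence $\kappa\cdot v_k=0$ and $v_k=i\kappa\times\omega_k/|\kappa|^2$.

To measure increments at any separation we use the trigonometric polynomial $u$ with coefficients
$$u_k=J_kv_k .$$
Here $J_k$ is the rotation about $\kappa\times k$ that takes the direction of $\kappa$ to that of $k$. Thus $\nabla\cdot u=0$ and $|u_k|=|v_k|$.

We write $\mathbb P^\kappa$ and $\mathbb P$ for the projections orthogonal to $\kappa$ and $k$. An *orbit* is an orbit of wave vectors under the 48 symmetries of the cube. The six vectors with $|k|=1$ form the first orbit. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only.

## III. Dynamics of the model

The transport rule of [1], their Eq. (3), is a forward time step for $\dot\omega=\delta\times\mathsf E$, where
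$$\mathsf E_a=\sum_b\mu_b\big[(\mu_av_b)(\delta_av_b-\delta_bv_a)\big].$$
We use continuous time, so that $\dot v=B_h(v):=\mathbb P^\kappa\mathsf E$. Energy is then conserved exactly. Indeed, summation by parts turns $v\cdot\mathsf E$ into $\sum_{a,b}(\mu_bv_a)(\mu_av_b)(\delta_av_b-\delta_bv_a)$, which vanishes by antisymmetry.

The identities $(\mu_af)(\delta_af)=\delta_a(f^2/2)$ and $\delta_b(f\mu_bg)=\mu_b(f\delta_bg)+g\,\delta_bf$ give
$$B_h(v)_a=-\Big[\mathbb P^\kappa\sum_b\delta_b\big(\mu_av_b\;\mu_bv_a\big)\Big]_a. \tag{1}$$
This is the scheme of Harlow and Welch [14].

A *profile* is a family $e_k\ge0$ on the zone, constant on orbits, with $\sum e_k=1$. Put
$$\varphi_K(k)=\frac{|k|^2}{|k|^2+K^2},\qquad a(K)^2=\sum_k\varphi_K(k)e_k,\qquad \sigma(K)=Ka(K).$$
Then $a(K)$ is the velocity difference at scale $1/K$, and $\sigma(K)$ is the turnover rate. The function $a$ decreases, $\sigma$ increases and is concave in $K^2$, and $\frac12\le a(1)^2\le1$.

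The reservoir friction is $\lambda(k)=\gamma\,\sigma(|k|)$, where $\gamma$ is a parameter. The model consists of three rules.

1. The velocity obeys
$$dv_k=\big[B_h(v)_k-\nu|\kappa|^2v_k-\lambda(k)v_k\big]dt+dW_k. \tag{2}$$
Here $W$ is a real, homogeneous Wiener field whose modes have covariance $\lambda(k)e_k\mathbb P^\kappa\,dt$.

2. At the very small rate $\rho=L^{-2}$, the field is redrawn from the Gaussian law with mode covariances $\frac12e_k\mathbb P^\kappa$.

3. Let $E_k=\mathbb E|v_k|^2$ in the invariant law of rules 1 and 2. A *steady state* is a profile, together with this law, such that $\sum_{\mathcal O}E_k=\sum_{\mathcal O}e_k$ on every orbit $\mathcal O$ except the first.

For a given profile the invariant law is unique. It is the law of the solution of (2), started from the Gaussian law, at an independent exponential time $\tau$ of rate $\rho$. The energy estimate shows that its moments are finite and continuous in $e$.

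The mean power given to an orbit by rules 1 and 2 is $(\lambda+\rho/2)\sum_{\mathcal O}(e_k-E_k)$. In a steady state it vanishes except on the first orbit. There it equals the dissipation
$$\varepsilon=\sum_kD_k,\qquad D_k=\nu|\kappa|^2E_k .$$
The first reservoir is therefore the large-scale force. The condition $\sum e_k=1$ plays the part of the energy renormalization in [1].

**Steady states exist.** Given $e$, let $S$ be the sum of $E_k$ outside the first orbit. Give every other orbit the new weight $\sum_{\mathcal O}E_k/\max(1,S)$, and give the remainder to the first orbit. This continuous map of a simplex has a fixed point.

If $S>1$ at the fixed point, no orbit receives positive power, although the dissipation is positive. This is impossible. Hence $S\le1$, and the fixed point is a steady state.

Since the first orbit has $\sum(e_k-E_k)=\varepsilon/(\lambda(1)+\rho/2)$, every steady state with $\nu\le1\le\gamma$ satisfies
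$$1\le\sigma_*^2:=\sup_K\sigma(K)^2=\sum_k|k|^2e_k\lesssim\varepsilon/\nu. \tag{3}$$

## IV. Results

Define
$$S_2(r)=\mathbb E\langle|u(x+rn)-u(x)|^2\rangle,\qquad S_3(r)=\mathbb E\langle[(u(x+rn)-u(x))\cdot n]^3\rangle,$$
where the brackets average over positions $x$ and unit vectors $n$.

**Theorem.** *Let $L$ be sufficiently large, and suppose that*
$$\gamma\ge\ell^{20},\qquad \ell^{20}h\le\nu\le1/\gamma .$$
*Put $\eta=(\gamma\nu)^{3/4}$, $\chi=1/\gamma+h/\nu$ and $\vartheta=\ell^{15}\chi\le2\ell^{-5}$. Every steady state has the following properties.*

*(i) The dissipation satisfies $\varepsilon\asymp1/\gamma$, uniformly in $\nu$.*

*(ii) The second-order structure function satisfies*
$$S_2(r)\asymp r^{2/3}\quad(\eta\le r\le1),\qquad S_2(r)\asymp\eta^{-4/3}r^2\quad(r\le\eta).$$
*For an absolute constant $C_0$, the spectrum satisfies*
$$\sum_{K\le|k|\le C_0K}E_k\asymp(\gamma\varepsilon)^{2/3}K^{-2/3}\qquad\big(2\le K\le1/(C_0\eta)\big).$$

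*(iii) For $\eta\le r\le1$,*
$$S_3(r)=-\tfrac45\,\varepsilon r\,\big[1+O\big(r^2+(\eta/r)^{4/3}+\vartheta\big)\big].$$

*(iv) The law of $u(x)$ at a uniformly random point is within $O(\vartheta)$, in Wasserstein-1 distance, of the centred Gaussian law with covariance $\frac13I$.*

Part (ii) is the $k^{-5/3}$ law summed over a band of fixed ratio. For $\gamma=\ell^{20}$ and $\nu=\ell^{20}h$, the inertial range extends to $1/\eta\asymp L^{3/4}\ell^{-30}$. Well inside it, the skewness $S_3/S_2^{3/2}$ is negative and of order $1/\gamma$.

The proof rests on two propositions. Let $B(u)=-\mathbb P(u\cdot\nabla u)$, and for a radial multiplier $\varphi$ put $\Pi_\varphi=\langle\varphi u,B(u)\rangle$. Let
$$X=\max_{K\ge1}Ka(K)^3\ge2^{-3/2}.$$
For wave vectors $p,q$, put
$$k=-p-q,\quad A=|k|^2,\quad P=|p|^2,\quad Q=|q|^2,\quad s=2p\cdot q,$$
$$\alpha=P^2+s(P-Q/2),\qquad\beta=Q^2+s(Q-P/2),\qquad\theta=\frac1{\rho+\lambda(k)+\lambda(p)+\lambda(q)}.$$
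Let $H_K(p,q)$ be the average, as $q$ runs over its orbit, of
$$\frac{\theta\,|p\times q|^2}{4APQ}\Big[\alpha\big(\varphi_K(k)-\varphi_K(p)\big)+\beta\big(\varphi_K(k)-\varphi_K(q)\big)\Big]. \tag{4}$$
Parallel pairs contribute zero. This is the classical quasi-normal kernel [12]. Put $\mathcal K_K=\sum_{p,q}e_pe_qH_K(p,q)$.

**Proposition 1.** *Under the hypotheses of the Theorem, every radial $\varphi$ with $|\varphi|\le1$ satisfies*
$$\mathbb E\Pi_\varphi=\sum_k\varphi(k)D_k-\varphi(1)\varepsilon+O(\vartheta\varepsilon). \tag{5}$$
*Moreover, for $K\ge1$,*
$$\mathbb E\Pi_{\varphi_K}=\mathcal K_K+O\big(\vartheta(X/\gamma+\varepsilon)\big). \tag{6}$$

**Proposition 2.** *For every profile and all $K,p,q$,*
$$0\le H_K(p,q)\lesssim\frac{K^2\varphi_K(p)\varphi_K(q)}{\gamma\,\sigma(\max(|p|,|q|))}. \tag{7}$$
*If $P+Q\le K^2/15$, then $H_K(p,q)$ is comparable to the right-hand side.*

**Proof of the Theorem.** Equations (5) and (6) give
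$$\mathcal K_K=\frac{K^2}{1+K^2}\,\varepsilon-\sum_k(1-\varphi_K)D_k+O\big(\vartheta(X/\gamma+\varepsilon)\big). \tag{8}$$
The sum on the right lies between $0$ and $\nu\sigma(K)^2$.

*Upper bound on the spectrum.* Let $K_0$ attain the maximum $X$. Then $a(8K_0)^2\le a(K_0)^2/4$. Since
$$a(K_0)^2\le K_0^{-2}\sum_{|p|\le8K_0}|p|^2e_p+2a(8K_0)^2,$$
we have $\sum_{|p|\le8K_0}|p|^2e_p\ge\sigma(K_0)^2/2$.

Take $K^2=1920K_0^2$. All terms of $\mathcal K_K$ are nonnegative, so we may keep only those with $|p|,|q|\le8K_0$. Proposition 2 gives
$$\mathcal K_K\gtrsim\frac{\sigma(K_0)^3}{\gamma K_0^2}=\frac X\gamma .$$
By (8), and because $\vartheta$ is small, $X\lesssim\gamma\varepsilon$. In particular $\varepsilon\gtrsim1/\gamma$, and the error in (8) is $O(\vartheta\varepsilon)$.

*Lower bound on the spectrum.* We have
$$\sum_{|q|\le|p|}K^2\varphi_K(q)e_q\le\min\big(\sigma(K)^2,2\sigma(|p|)^2\big)\lesssim\sigma(K)\sigma(|p|).$$
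Hence (7) gives $\mathcal K_K\lesssim Ka(K)^3/\gamma$, and (8) yields
$$\varepsilon\lesssim Ka(K)^3/\gamma+\nu\sigma(K)^2\qquad(K\ge1). \tag{9}$$
At $K=1$ this gives $\varepsilon\lesssim1/\gamma$. Thus (i) holds, and $X\asymp1$.

It follows that $a(K)\lesssim K^{-1/3}$ and $\nu\sigma(K)^2\lesssim\varepsilon(\eta K)^{4/3}$. For $K\le c/\eta$, with $c$ a small constant, the last term of (9) can be absorbed. This gives $a(K)\gtrsim K^{-1/3}$.

For larger $K\ge1$, the rate $\sigma(K)$ lies between $\sigma(\max(1,c/\eta))$ and $\sigma_*$. Both are of order $\eta^{-2/3}$, the latter by (3). Therefore
$$a(K)^2\asymp\min\big(K^{-2/3},\,\eta^{-4/3}K^{-2}\big)\qquad(K\ge1). \tag{10}$$

*Part (ii).* We have $S_2(r)\asymp\sum_k\varphi_{1/r}(k)E_k$. This sum differs from $a(1/r)^2$ only on the first orbit, by $O(r^2\gamma^{-2})$. So (10) gives the statement on $S_2$.

The band sum is at most $2a(K)^2$. For the lower bound put $K'=\sqrt{C_0}\,K$. Then
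$$a(K')^2\le\sum_{K\le|k|\le C_0K}E_k+2a(C_0K)^2+2\sigma(K)^2/K'^2 .$$
By (10), the last two terms are $O(C_0^{-1/3}K'^{-2/3})$. They are absorbed when $C_0$ is large.

*Part (iii).* We use the spherically averaged Kármán–Howarth relation, which does not require isotropy [15]. Along the Euler vector field,
$$\partial_t\Big\langle\big(u(x)\cdot n\big)\big(u(x+rn)\cdot n\big)\Big\rangle=\frac1{6r^4}\,\partial_r\Big(r^4\big\langle[(u(x+rn)-u(x))\cdot n]^3\big\rangle\Big).$$
The correlation on the left equals $\sum_k|u_k|^2j_1(|k|r)/(|k|r)$, where $j_n$ are the spherical Bessel functions. Integration in $r$ gives
$$S_3(r)=12r\,\mathbb E\Pi_\varphi,\qquad\varphi(k)=\frac{j_2(|k|r)}{(|k|r)^2}.$$
Here $\varphi(1)=\frac1{15}+O(r^2)$ and $|\varphi|\lesssim1-\varphi_{1/r}$. Hence $\sum|\varphi|D_k\lesssim\nu\sigma(1/r)^2\lesssim\varepsilon(\eta/r)^{4/3}$, and (5) gives (iii).

Part (iv) is proved at the end of Appendix B. ∎

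## V. Conclusion and Summary

The Kolmogorov range, the Gaussian velocity and a negative skewness were numerical observations in [1]. With self-consistent reservoirs they become theorems, valid for every steady state and for arbitrarily long inertial ranges. The exponent $5/3$ appears nowhere in the definition of the model. Vortex transport carries the entire flux, which is why the four-fifths law holds with its exact coefficient.

The result has definite limits.

- It does not cover the reservoir-free model of [1], or the Navier–Stokes equation itself.
- The factor $\gamma$ must grow like a power of $\log L$. The Kolmogorov constant is therefore of order $\gamma^{2/3}$, and the dissipation is of order $1/\gamma$. The exponent 20 is not optimized.
- The lattice is finer than the dissipation length requires, and we claim no saving in computing cost.
- The exponential-like tails seen in [1] are not obtained, because the reservoirs keep the field close to Gaussian.

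Treating a constant $\gamma$ is the natural next problem.

## Appendix A: Relation with the continuum nonlinearity

Let $\Delta_i$, $i\ge0$, be smooth dyadic projections onto $2^{i-1}\le|k|\le2^{i+1}$. Write $a_i,\sigma_i,\lambda_i$ for the values of $a,\sigma,\lambda$ at $2^i$. All fields below have wave numbers $\lesssim L$, so only $O(\ell)$ bands occur. Put
$$\|f\|_*=\max_i\|\Delta_if\|_\infty/a_i .$$

Call a symbol *regular of size $c$* on band $i$ if its derivatives of each order $n$ are $O_n(c\,2^{-in})$ there. Such a multiplier has norm $O(c)$ on bounded functions in that band.

Extend $\kappa$ smoothly beyond the zone, componentwise, keeping $\kappa_a/k_a\asymp1$. The friction $\lambda$ is regular of size $\lambda_i$, because $|\partial_A^n\sigma^2|\le n!\,\sigma^2/A^n$ for $A=K^2$. The symbols $J^{\pm1}-1$, $\mu_a-1$, $\mathbb P^\kappa-\mathbb P$ and $2^{-i}(\kappa-k)$ are regular of size $h2^i$.

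In terms of $u$, Eq. (2) reads
$$du=[B(u)+R(u)-\Lambda u]\,dt+dW,\qquad\Lambda=\lambda+\nu|\kappa|^2 .$$
Here $R(u)=JB_h(J^{-1}u)-B(u)$, and the noise now has covariance $\lambda e_k\mathbb P\,dt$. We claim that
$$\|\Delta_iR\|_\infty\lesssim\ell^5\|u\|_*^2\,2^i\min\big(h\sigma_*,\;a_i^2+h\sigma_i\big). \tag{A1}$$

Consider the part of $R$ that is bilinear in $\Delta_lu$ and $\Delta_mu$, with $l\le m$. Its projection on band $i$ is bounded by
$$C\ell^3\|u\|_*^2\,2^i(h2^m)\,a_la_m .$$
To see this, distinguish two cases.

- If $2^m\le L/16$, there is no aliasing. Replace the multipliers in (1) by their continuum values one at a time. Each replacement gains a factor $h2^m$.
- Otherwise $h2^m\asymp1$. Bound the lattice and continuum terms separately, using the Lebesgue constant $O(\ell^3)$ of trigonometric interpolation.

The projection vanishes unless $i\le m+O(1)$. If $m$ exceeds $i$ by a large constant, it also vanishes unless $l=m-O(1)$. Both facts survive aliasing, because in the zone $|k_a|$ is the distance from $k_a$ to $L\mathbb Z$.

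Now $h2^ma_la_m\le h\sigma_m\le h\sigma_*$ always. The same quantity is $O(h\sigma_i)$ if $m\le i+O(1)$, and $O(a_i^2)$ in the remaining case. Summing over $l$ and $m$ proves (A1).

## Appendix B: The field seen by a fluid particle

Large eddies can sweep small ones past a fixed point much faster than the reservoirs act. The nonlinearity is therefore not small in the laboratory frame. Following Belinicher and L'vov [16], we move with a fluid particle.

Put $w(r)=a(1/r)$. This function increases, and $w(r)/r$ decreases. Define
$$[f]=\sup_{x\ne0}\frac{|f(x)-f(0)|}{w(|x|)},\qquad \mathcal N(f)=-\mathbb P\nabla\cdot\big[(f-f(0))\otimes(f-f(0))\big].$$
For divergence-free $f$ we have $\mathcal N(f)=B(f)+f(0)\cdot\nabla f$. Since $a_i\min(1,2^ir)\le w(r)$, every translate of $f$ satisfies $[f]\lesssim\ell\|f\|_*$.

Let $\mathcal F_i$ be the class of functionals $\psi(f)=\sum_kb(k)f_k$ such that $b$ is supported in $|k|\asymp2^i$ and its derivatives of order $n\le10$ are $O(2^{-in})$. The kernel of $\psi$ has zero mean and is $O(2^{3i}(1+2^i|x|)^{-10})$. As $w(r)\le a_i(1+2^ir)$, we obtain
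$$|\psi(f)|\lesssim a_i\min([f],\|f\|_*),$$
$$|\psi(\mathcal N(f)-\mathcal N(g))|\lesssim\sigma_ia_i\,([f]+[g])\,[f-g]. \tag{B1}$$

Run (2) from the Gaussian law. Let $\xi_y(t)$ be the particle that starts at $y$ and moves with $u$. The map $y\mapsto\xi_y(t)$ preserves volume. The shifted field $\tilde u=u(t,\xi_y(t)+\cdot)$ obeys
$$d\tilde u=[\mathcal N(\tilde u)+\tilde R-\Lambda\tilde u]\,dt+d\tilde W,\qquad d\tilde W_k=e^{ik\cdot\xi_y}dW_k,$$
where $\tilde R$ is the shifted $R$.

By Lévy's characterization, $\tilde W$ has the same law as $W$ and is independent of the initial field. Let $Z_y$ solve $dZ=-\Lambda Z\,dt+d\tilde W$ with the same initial value as $\tilde u$. Then $Z_y(t)$ is a homogeneous Gaussian field. Its mode energies $e_k(t)$ are constant on orbits and satisfy
$$0\le e_k-e_k(t)\le e_k\,\nu|k|^2/\lambda(k). \tag{B2}$$

**Lemma.** *For any fixed $A_0$ there is an event of probability at least $1-L^{-A_0}$ on which, at time $\tau$ and for every $y$,*
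$$\|u\|_*\lesssim\ell^{1/2},\qquad[\tilde u-Z_y]+|\tilde u(0)-Z_y(0)|\lesssim\ell^7\chi. \tag{B3}$$
*The constants may depend on $A_0$.*

*Proof.* Put $U=\sup_{t'\le t}\|u(t')\|_*$ and
$$f=\tilde u-Z_y=\int_0^te^{-(t-t')\Lambda}(\mathcal N(\tilde u)+\tilde R)\,dt' .$$
We have the identity
$$\mathcal N(\tilde u)(x+\cdot)=\mathcal N(\tilde u(x+\cdot))-(\tilde u(x)-\tilde u(0))\cdot\nabla\tilde u(x+\cdot).$$
By (B1), any $\psi\in\mathcal F_i$ takes a value $O(\ell^2U^2\sigma_i(a_i+w(|x|)))$ on this field.

Composition with $e^{-t\Lambda}$ preserves $\mathcal F_i$ and gains a factor $\exp[-ct(\gamma\sigma_i+\nu4^i)]$. Integrating in time and using (A1) for $\tilde R$, we find
$$|\psi(f(x+\cdot))|\lesssim\ell^5\chi U^2\big(a_i+w(|x|)\big). \tag{B4}$$
Apply this to $\Delta_if$ when $2^i|x|\ge1$, and to $2^{-i}\nabla\Delta_if$ when $2^i|x|<1$. Summing over bands gives
$$[f]+|f(0)|\lesssim\ell^6\chi U^2 .$$

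It remains to bound $U$. Take $n=(A_0+2)\ell$, and define
$$\zeta=\sup_{t\le L^3}\max_i\,a_i^{-1}\|\Delta_iZ_y(t,0)\|_{L^n(dy)}.$$
For each $y$, the Gaussian process $\Delta_iZ_y(t,0)$ has variance $O(a_i^2)$. Its increments have variance at most $L^Ca_i^2|t-t'|$. Dudley's bound and Gaussian concentration show that its supremum over $t\le L^3$ has $n$th moment at most $(Ca_i\sqrt n)^n$.

By Fubini's theorem and Markov's inequality, $\zeta\lesssim\ell^{1/2}$ outside an event of probability $O(\ell e^{-n})$. Also $\tau\le L^3$ outside an event of probability $e^{-L}$.

Since $n\ge\log L$, Nikolskii's inequality and volume preservation give
$$\|\Delta_iu\|_\infty\lesssim\|\Delta_iu\|_{L^n}=\|\Delta_i\tilde u(0)\|_{L^n(dy)}.$$
Hence (B4) at $x=0$ gives $U\lesssim\zeta+\ell^5\chi U^2$ for $t\le L^3$. At $t=0$ the last term is absent. Since $\ell^{11/2}\chi$ is small, continuity in $t$ gives $U\lesssim\ell^{1/2}$. ∎

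The exceptional event is harmless. Itô's formula for the energy bounds each fixed moment of $\|u\|_{L^2}$ by a power of $L$, and the same bound holds for $Z_y$. Every quantity averaged below is bounded by $L^C(1+\|u\|_{L^2}+\|Z_y\|_{L^2})^4$.

We fix $A_0$ so large that the exceptional event contributes $O(L^{-10})$. This is smaller than all our error terms, because $\chi$, $1/\gamma$ and $\varepsilon$ are all $\gtrsim1/L$.

*Proof of (iv).* By volume preservation, $u$ at a uniform point has the law of $\tilde u(0)$ with $y$ uniform. Given $\tau$, the vector $Z_y(0)$ is Gaussian, and it is isotropic by cubic symmetry. Its total variance is $1-O(\varepsilon/\gamma)$, by (B2) and (3). Now apply (B3). ∎

## Appendix C: The mean flux

We prove Proposition 1. Stationarity of $\frac12\langle u,\varphi u\rangle$ gives (5), with error $-\mathbb E\langle\varphi u,R\rangle$. By (A1), (B3) and (3), this error is $O(\ell^8h\sigma_*^2)=O(\vartheta\varepsilon)$.

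Now let $\varphi=\varphi_K$. Symmetrization gives
$$\Pi_\varphi=\frac i2\sum_{k+p+q=0}\big(\varphi(k)-\varphi(p)\big)(k\cdot u_q)(u_k\cdot u_p).$$
Let $F$ be the same sum with the factor $\theta$ inserted.

Apply the generator to $F$. The Itô term vanishes, because a triad of nonzero vectors contains no opposite pair. The Gaussian mean of $F$ is zero. The friction and the restarts together contribute $-\Pi_\varphi$. Hence we have the exact identity
$$\mathbb E\Pi_\varphi=\mathbb E\,DF[B]+\mathbb E\,DF[R]-\nu\,\mathbb E\,DF[|\kappa|^2u]. \tag{C1}$$

**Local form of $F$.** Decompose each of the three wave vectors dyadically. Let the smallest have size $2^l$. The other two then have a common size $2^j$, up to a constant factor. On this piece the symbol of $F$ can be written so that it is regular in each variable, of size $2^l/\lambda_j$. This is immediate when $j-l=O(1)$. Otherwise there are three cases.

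- If $k$ is the smallest, the factor $k\cdot u_q$ supplies $2^l$.
- If $p$ is the smallest, use $k\cdot u_q=-p\cdot u_q$.
- If $q$ is the smallest, use $\varphi(k)-\varphi(p)=-\int_0^1q\cdot\nabla\varphi(k+tq)\,dt$.

Expand each piece of the symbol in a Fourier series on its dyadic box, as in the Coifman–Meyer method [17]. The coefficients decay faster than any power. We obtain
$$F(u)=\int f(u(x+\cdot))\,dx,\qquad f=\sum c\,\psi_1\psi_2\psi_3,$$
with $\psi_1\in\mathcal F_l$ and $\psi_2,\psi_3\in\mathcal F_j$. For each of the $O(\ell^2)$ pairs $(l,j)$, the coefficients satisfy $\sum|c|\lesssim2^l/\lambda_j$.

**The last two terms of (C1).** By (A1), (B3) and $\sigma_l\lesssim\sigma_j\le\sigma_*$, they are at most
$$C\ell^9(h+\nu)\sigma_*^2/\gamma=O(\vartheta\varepsilon).$$

**The first term of (C1).** Put $g(u)=Df(u)[\mathcal N(u)]$. Replacing $B$ by $\mathcal N$ adds $u(x)\cdot\nabla_xf(u(x+\cdot))$ to the integrand, and this has zero integral. Therefore
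$$DF[B]=\int g(u(x+\cdot))\,dx=\int g(\tilde u)\,dy .$$
This step removes the sweeping exactly.

For each pair $(l,j)$,
$$\frac{2^l}{\lambda_j}\,a_la_j^2(\sigma_l+\sigma_j)\lesssim\frac{2^ja_j^3}{\gamma}\le\frac X\gamma .$$
So (B1) and (B3) give
$$|g(\tilde u)-g(Z_y)|\lesssim\ell^2\,\frac X\gamma\,([\tilde u]+[Z_y])^3\,[\tilde u-Z_y]\lesssim\vartheta\,\frac X\gamma .$$
By homogeneity, the mean of $g(Z_y(t))$ equals the mean of $DF[B]$ in the Gaussian law of $Z_y(t)$.

**The Gaussian mean.** For unit polarization vectors $n_k,n_p,n_q$, put
$$\Gamma_k=(k\cdot n_q)(n_k\cdot n_p)+(k\cdot n_p)(n_k\cdot n_q),$$
and define $\Gamma_p,\Gamma_q$ cyclically. Their sum is zero. Wick's rule gives the mean
$$\frac18\sum_{p,q}\theta\,e_p(t)e_q(t)\sum_{\rm pol}\Gamma_k\big(\varphi(k)\Gamma_k+\varphi(p)\Gamma_p+\varphi(q)\Gamma_q\big).$$

Choose each polarization either in the plane of the triad or normal to it. Only two choices contribute to $-\Gamma_k\Gamma_p$.

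- With $n_k,n_p$ normal and $n_q$ in the plane, the contribution is $|p\times q|^2/Q$.
- With all three in the plane, it is $|p\times q|^2(P-Q)(A-Q)/(APQ)$.

Their sum is $2\alpha|p\times q|^2/(APQ)$. The same calculation for $-\Gamma_k\Gamma_q$ gives $\beta$ in place of $\alpha$. The Gaussian mean is therefore $\sum_{p,q}e_p(t)e_q(t)H_K(p,q)$.

Finally, $K^2\varphi_K(p)\varphi_K(q)\le PQ/(P+Q)$. Thus (7) gives $\sum_qe_qH_K(p,q)\lesssim\sigma(|p|)/\gamma$. By (B2) and (3), replacing $e(t)$ by $e$ costs $O(\varepsilon/\gamma^2)$. This proves (6). ∎

## Appendix D: The sign of the flux

We prove Proposition 2. The notation introduced here is local to this appendix. Put $M=K^2$, and scale wave numbers so that $P+Q=1$. Define
$$m=PQ,\quad W=4m,\quad b=1-W,\quad n=1+M,\quad x=\cos^2\angle(p,q).$$
Then $A=1+s$ and $s^2=Wx$. Expression (4) becomes
$$\frac{M}{4(P+M)(Q+M)}\cdot\frac{(1-x)\,\theta\,N(s)}{n+s},$$
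where
$$N(s)=M\Big(m+\frac s2\Big)+\frac m2+\frac{(6m-1)s}2-\frac{mb}{2(1+s)} .$$

Let $\Phi$ be the average of the second factor over $\pm q$. We may take $s\ge0$. We may also take $x<1$, since $\Phi=0$ for parallel vectors.

Write $\theta_\pm$ and $\theta_0$ for the values of $\theta$ at $A=1\pm s$ and $A=1$. We shall prove that
$$\frac{n\Phi}{m}\ge\theta_0\,y_0\,(1-3x),\qquad y_0=M+W/2. \tag{D1}$$
The mean of $x$ over any cubic orbit is $1/3$, while $\theta_0,y_0,m,n$ are constant on the orbit. So (D1) implies $H_K\ge0$.

**Bounds on $\theta$.** Write $\theta_\pm=\bar\theta(1\mp\xi s)$. Since $\lambda$ is increasing and concave in $A$, we have $\xi\ge0$ and $\bar\theta\ge\theta_0$.

Put $k_\pm=\sqrt{1\pm s}$. Then $|p|,|q|\le1\le k_+\le|p|+|q|$. Because $\lambda(k)/|k|$ decreases, $\lambda(p)+\lambda(q)$ is at least $k_+\lambda(1)$, and hence at least $\lambda(k_+)$. It follows that
$$\frac{\theta_-}{\theta_0}\le\frac{k_++1}{k_++k_-}\le1+\frac s{\sqrt2},\qquad\frac{\theta_-}{\theta_+}\le\frac{2k_+}{k_++k_-}.$$
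The second bound gives $\xi\le2/[(k_++k_-)(3k_++k_-)]\le1/3$.

**A formula for $\Phi$.** Put
$$z=\frac b{1-s^2},\qquad\varrho=\frac{1-x}{1-s^2},\qquad y=M+\frac{W\varrho}2,\qquad j=M+\frac12-\frac{3b}2+mz .$$
Then $xz=1-\varrho$ and $N(\pm s)=my\pm sj/2$. Also
$$j-y\le\tfrac34z(2s^2-1). \tag{D2}$$
Combining the two signs gives
$$\frac{n\Phi}m=\bar\theta\,\frac{1-x}{1-s^2/n^2}\,Y,\qquad Y=y\Big(1+\frac{\xi s^2}n\Big)-2xj\Big(\xi+\frac1n\Big). \tag{D3}$$

**The case $x\le1/3$.** Here $z\le3b/2$. Hence $y\ge y_0-\frac34bWx$ and $j\le y_0-\frac58b$. We claim that
$$\tfrac34bW+\big(\tfrac23+\tfrac2n\big)\big(y_0-\tfrac58b\big)_+\le y_0\big(2+W/n^2\big).$$
If $y_0\le5b/8$, this follows from $W\le2y_0$. Otherwise use $y_0\le n$. The right side minus the left is then at least
$$\frac{y_0}3-b\Big(\frac13-\frac1{4n}\Big).$$
This is nonnegative for $n\le2$ because $y_0>5b/8$, and for $n\ge2$ because $y_0\ge1$.

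The claim gives $Y\ge y_0(1-2x-s^2/n^2)\ge0$. Since $s^2/n^2\le x$, inserting this in (D3) gives (D1).

**The case $x>1/3$.** We may suppose $Y<0$. Then $j>0$, so $N(s)>0$. Lowering $\theta_+$ at fixed $\theta_-$ until $\xi=1/3$ therefore only decreases $\Phi$. After this change,
$$\bar\theta=\frac{\theta_-}{1+s/3}\le\frac43\theta_0,\qquad -Y\le yD+\frac83x(j-y)_+,\qquad D=\frac{(7+b)x}3-1 .$$
The fraction in (D3) is at most $\varrho$. It thus suffices to show that
$$\varrho\,\big[yD+\tfrac83x(j-y)_+\big]\le\tfrac34y_0(3x-1). \tag{D4}$$

For $x\le1/2$, (D2) gives $j\le y$. Also $D\le\frac23(3x-1)$, so (D4) holds.

For $x\ge1/2$, write
$$\varrho D=\varrho\Big(\frac{7x}3-1\Big)+(1-\varrho)\frac{1-x}3\le\frac23(3x-1).$$
This handles the part $M$ of $y$. For the remaining terms use (D2) and $2s^2-1\le W(2x-1)$. They are at most
$$\frac W2\Big[\varrho^2\Big(\frac{7x}3-1\Big)+\varrho(1-\varrho)\Big(\frac{1-x}3+8x-4\Big)\Big]\le\frac W2(3x-1)\Big[\frac23\varrho^2+2\varrho(1-\varrho)\Big].$$
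The last bracket is at most $3/4$. This proves (D4), and hence (D1).

**The remaining bounds.** In (D3) we have $\bar\theta\le2\theta_0$ and $|Y|\lesssim n$, so $|\Phi|\lesssim\theta_0m$.

If $M\ge15$, then $Y\ge M-\frac{19}{24}(M+\frac34)\ge M/6$. Thus $\Phi\ge\theta_0m(1-x)/7$, and the orbit mean of $\Phi$ is at least $2\theta_0m/21$.

Finally, $\theta_0\asymp1/[\gamma\sigma(\max(|p|,|q|))]$. Undoing the scaling proves Proposition 2. ∎
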